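# Constraints, brackets and classification for non-abelian three dimensional gravity without dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Husain's action for three dimensional gravity without dynamics is studied for an arbitrary compact gauge algebra, with the frame field in an arbitrary orthogonal representation of dimension $N\ge2$. We obtain all the constraints and the Dirac brackets in closed form, and we show that the Faddeev-Jackiw brackets agree with them. We then prove that a theory without dynamics exists in this family if and only if $N=2$, $4$ or $8$. The first case is Husain's model. The other two are realized on the quaternions and the octonions, and have one and three local degrees of freedom. For any other $N$, every theory in the family has analytic solutions with a nondegenerate spacetime metric.

## I. Introduction

The Hamiltonian constraint is the main obstacle to the canonical quantization of gravity. Covariant models that lack it are therefore useful for separating kinematical questions from dynamical ones. The best known is the Husain-Kuchař model [1]. Its three dimensional analogue, built from a zweibein and an $SO(2)$ connection, is due to Husain [2]. Escalante and Ochoa-Gutiérrez [3] found the complete set of constraints of that model and showed that its Dirac and Faddeev-Jackiw (FJ) brackets agree. A Hamilton-Jacobi treatment followed in [4].

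Husain's model has no local degrees of freedom, and he asked whether fields can be added that supply them without restoring the dynamics [2]. He later gave a related model with scalar fields, but it has no spin connection and its spatial metric is flat [5]. Higher dimensional variants appear in [6]. In the models of [1, 2, 5] the frame has fewer components than spacetime has dimensions, so the metric is degenerate by construction.

Here we keep the form of Husain's action and allow any compact gauge algebra and any number $N\geq 2$ of frame components. We establish three results.

1. The analysis of [3] extends to the whole family, on every region where a certain matrix $P$ has constant rank. Such regions form an open dense set. Second class constraints containing spatial derivatives now appear, but on the constraint surface the Dirac and FJ brackets remain local and equal.
2. For $su(2)$ acting on the quaternions and $spin(7)$ acting on the octonions, the field equations force the metric to be degenerate. These theories have local degrees of freedom and no Hamiltonian constraint.
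3. If $N\ne2,4,8$, no choice of gauge algebra, representation or couplings gives a theory without dynamics.

Several ingredients are known. Our actions are Chern-Simons-like in the sense of [7], where the constraint algebra and the counting of degrees of freedom by a rank were developed for massive gravity. A rank condition also removes the independent timelike diffeomorphism in higher dimensional Chern-Simons theory [8]. General comparisons of the FJ method [9] with Dirac's are given in [10]. The four-form used below is the known obstruction to a representation being the isotropy representation of a symmetric space [11], and triple cross products give symplectic structures on spaces of surfaces in [12]. To our knowledge, the two models and the classification are new.

Section II contains the Dirac analysis and Section III the FJ analysis. Section IV constructs the two models and proves the classification. Section V gives the conclusions.

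## II. Hamiltonian analysis

Let $\mathfrak h$ be the Lie algebra of a compact group, with a nondegenerate invariant symmetric form $\kappa$ of any signature. Let $\mathfrak h$ act by antisymmetric matrices on the Euclidean space $W=\mathbb R^N$. The representation need not be faithful or irreducible. For $\lambda\neq0$ we consider

$$
S[e,\omega]=\int\epsilon^{\alpha\beta\gamma}\Big[\kappa\big(\omega_\alpha,\partial_\beta\omega_\gamma+\tfrac13[\omega_\beta,\omega_\gamma]\big)+\lambda\,e_\alpha\cdot(\partial_\beta e_\gamma+\omega_\beta e_\gamma)\Big],\tag{1}
$$

with $\omega_\alpha\in\mathfrak h$ and $e_\alpha\in W$. For $N=2$ and a single generator $T_{ij}=-\epsilon_{ij}$ of unit norm, this is the action studied in [3].

The spacetime metric is $g_{\alpha\beta}=e_\alpha\cdot e_\beta$. We call a theory *without dynamics* if $\det g=0$ on every smooth local solution. We show below that this means that the evolution of a nondegenerate spatial slice consists only of gauge rotations and spatial diffeomorphisms.

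On $V=\mathfrak h\oplus W$, of dimension $n$, let $\langle\,,\rangle$ be the orthogonal sum of $\kappa$ and $\lambda$ times the Euclidean product. Extend the bracket of $\mathfrak h$ to an antisymmetric bracket on $V$ by

$$
[u,v]=uv,\qquad [v,w]\in\mathfrak h,\qquad \kappa([v,w],u)=\lambda\,(uv)\cdot w\qquad(u\in\mathfrak h,\ v,w\in W).\tag{2}
$$

Then $\langle[X,Y],Z\rangle$ is totally antisymmetric. The Jacobi identity may fail, and its failure is measured by

$$
J(X,Y,Z)=[[X,Y],Z]+[[Y,Z],X]+[[Z,X],Y].\tag{3}
$$

Since $\mathfrak h$ acts by derivations, $J$ vanishes if one argument lies in $\mathfrak h$. It takes values in $W$. Moreover $\langle J(X,Y,Z),T\rangle=\sum_{\rm cyc}\langle[X,Y],[Z,T]\rangle$, with the sum over cyclic permutations of $X,Y,Z$, is antisymmetric in all four arguments.

Put $A=\omega+e$ and $\mathcal D_\alpha=\partial_\alpha+[A_\alpha,\cdot\,]$. The Lagrangian becomes $\epsilon^{\alpha\beta\gamma}\langle A_\alpha,\partial_\beta A_\gamma+\frac13[A_\beta,A_\gamma]\rangle$, and the field equations are

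$$
F_{\alpha\beta}\equiv\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]=0.\tag{4}
$$

Direct expansion gives the identities

$$
[\mathcal D_1,\mathcal D_2]X=[F_{12},X]-PX,\qquad PX\equiv J(e_1,e_2,X),\tag{5}
$$

$$
\mathcal D_0F_{12}+\mathcal D_1F_{20}+\mathcal D_2F_{01}=-J(e_0,e_1,e_2).\tag{6}
$$

Take spacetime to be $\Sigma\times\mathbb R$, with $a,b=1,2$ and $\epsilon^{012}=\epsilon^{12}=\epsilon_{12}=1$. Variations and smearing functions have compact support. We work where $q=\det(e_a\cdot e_b)>0$ and where $P$ has constant rank $r$. This includes the open dense set of pairs $(e_1,e_2)$ on which the rank is maximal.

The map $P$ is antisymmetric and annihilates $\mathfrak h$, $e_1$ and $e_2$. Hence $r$ is even and $r\le N-2$. Let $\pi$ be the orthogonal projector onto the image of $P$. Let $P^+$ be the inverse of $P$ on that image, extended by zero on $\ker P$.

Up to a divergence, the Lagrangian density is

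$$
\mathcal L=\epsilon^{ab}\langle A_b,\dot A_a\rangle+2\langle A_0,F_{12}\rangle.\tag{7}
$$

As in [3], we treat all components $A_\alpha$ as canonical variables, with momenta $\Pi^\alpha\in V$. The primary constraints and the primary Hamiltonian are

$$
\Pi^0\approx0,\qquad\chi^a=\Pi^a-\epsilon^{ab}A_b\approx0,\tag{8}
$$

$$
H_p=G[A_0]+\int\big(\langle\ell_a,\chi^a\rangle+\langle\ell_0,\Pi^0\rangle\big),\qquad G[X]=-2\int\langle X,F_{12}\rangle.\tag{9}
$$

If $\eta_{IJ}$ is the matrix of $\langle\,,\rangle$, then

$$
\{\chi^a_I(x),\chi^b_J(y)\}=-2\epsilon^{ab}\eta_{IJ}\delta^2(x-y),\qquad\{\chi^a,G[X]\}=2\epsilon^{ab}\mathcal D_bX.\tag{10}
$$

Consistency of $\chi^a$ fixes $\ell_a=\mathcal D_aA_0$, and consistency of $\Pi^0$ gives the secondary constraints $F_{12}\approx0$. By (5), $\dot F_{12}=[\mathcal D_1,\mathcal D_2]A_0\approx-PA_0$. Thus there are $r$ tertiary constraints,

$$
\tau=\pi A_0\approx0.\tag{11}
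$$

Every variation of a projector satisfies $(1-\pi)\delta\pi=(\delta\pi)\pi$. Therefore $\dot\tau=\pi\ell_0+\dot\pi A_0$ lies weakly in the image of $\pi$. Its vanishing fixes $\pi\ell_0$, and the algorithm ends.

The first class constraints are $(1-\pi)\Pi^0$ and

$$
\gamma[X]=G[X]+\int\langle\chi^a,\mathcal D_aX\rangle-\int\langle\Pi^0,(\delta_X\pi)A_0\rangle,\qquad PX=0,\tag{12}
$$

where $\delta_X\pi$ is the variation of $\pi$ under $\delta_XA_a=\mathcal D_aX$. Indeed, $\gamma[X]$ weakly preserves $\chi^a$ by (10), $F_{12}$ by (5), and $\tau$ by the projector identity. Its bracket with $\Pi^0$ is proportional to $\Pi^0$. The field dependence of $X$ contributes only weakly vanishing terms.

The remaining constraints are

$$
\chi^a,\qquad\tau,\qquad\pi\Pi^0,\qquad\pi F_{12}.\tag{13}
$$

We show that they are second class by inverting their bracket matrix on the constraint surface in three stages.

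First, eliminating $\chi^a$ gives $\{A^I_a(x),A^J_b(y)\}_*=\frac12\epsilon_{ab}\eta^{IJ}\delta^2(x-y)$. Together with (5), this yields

$$
\{A_a,G[X]\}_*=\mathcal D_aX,\qquad\{G[X],G[Y]\}_*=-G\big[[X,Y]\big]+2\int\langle X,PY\rangle\tag{14}
$$

for field independent $X$ and $Y$.

Second, $\tau$ and $\pi\Pi^0$ are conjugate. The constraints $\pi\Pi^0$ commute weakly with each other and with all functionals of $A_a$. Eliminating this pair therefore leaves the brackets of such functionals unchanged.

Third, by (14) the constraints $\pi F_{12}$ have the matrix $2P$, whose inverse is $\frac12P^+$.

For a functional of $A_a$ write $\delta B=\int\langle B^a,\delta A_a\rangle$, so that $\{B,G[X]\}_*=-\int\langle\mathcal D_aB^a,X\rangle$. The Dirac bracket on the constraint surface is then

$$
\boxed{\ \{B,C\}_D=\frac12\int\Big(\epsilon_{ab}\langle B^a,C^b\rangle+\langle\mathcal D_aB^a,\,P^+\mathcal D_bC^b\rangle\Big).\ }\tag{15}
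$$

Brackets involving $\Pi^a$ follow from $\Pi^a=\epsilon^{ab}A_b$. There are $2(n-r)$ first class and $2n+3r$ second class constraints, so the number of local degrees of freedom is

$$
\tfrac12\big[6n-4(n-r)-(2n+3r)\big]=r/2.\tag{16}
$$

For $N=2$ we have $P=0$, and (15) reduces to the brackets of [3].

It remains to interpret the generators (12). Those with $X\in\mathfrak h$ give gauge rotations. Those with $X=\xi^bA_b$ give spatial diffeomorphisms, because $\mathcal D_a(\xi^bA_b)=\mathcal L_\xi A_a+\xi^bF_{ab}$. The other $N-2-r$ generators are Hamiltonian constraints. Their multiplier is the part $e_0^\perp$ of $e_0$ orthogonal to $e_1$ and $e_2$, and $|e_0^\perp|$ is the lapse, since $\det g=q\,|e_0^\perp|^2$.

If $\det g=0$, then $A_0=\xi^aA_a+u$ with $u\in\mathfrak h$, and the evolution is

$$
\dot A_a=\mathcal L_\xi A_a+\mathcal D_au.\tag{17}
$$

This justifies our definition of a theory without dynamics.

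## III. Faddeev-Jackiw symplectic framework

The symplectic potential of (7) is $G[A_0]$. The null vectors of the initial symplectic matrix point along $A_0$, and they give the constraints $F_{12}=0$. Following [9], we put $A_0=\dot\zeta$ and obtain

$$
\mathcal L^{(1)}=\epsilon^{ab}\langle A_b,\dot A_a\rangle+2\langle F_{12},\dot\zeta\rangle.\tag{18}
$$

The potential now vanishes, so no further FJ constraints arise. On variations $U=(b_a,z)$ of $(A_a,\zeta)$, an integration by parts gives the symplectic matrix

$$
f^{(1)}(U,U')=2\int\Big(\epsilon^{ab}\langle b_b-\mathcal D_bz,\,b'_a\rangle+\langle\epsilon^{ab}\mathcal D_ab_b,\,z'\rangle\Big).\tag{19}
$$

Its null vectors satisfy $b_a=\mathcal D_az$ and $[\mathcal D_1,\mathcal D_2]z=0$. On the constraint surface the second equation is $Pz=0$. These are exactly the transformations generated by (12).

Only the part $(1-\pi)A_0$ of the multiplier is arbitrary, so we impose the temporal gauge on that part alone. With a local basis $k_m(e_1,e_2)$ of $\ker P\subset V$, set

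$$
\mathcal L^{(2)}=\mathcal L^{(1)}+2\rho^m\langle k_m,\dot\zeta\rangle.\tag{20}
$$

On the surface $F_{12}=0$, $\rho^m=0$, and with $s=k_m\delta\rho^m$, the new matrix is

$$
f^{(2)}(U,U')=f^{(1)}(U,U')+2\int\big(\langle s,z'\rangle-\langle z,s'\rangle\big).\tag{21}
$$

To invert it, we require

$$
f^{(2)}(U',U)=\int\big(\langle C^a,b'_a\rangle+\langle C^\zeta,z'\rangle+\langle C^\rho,s'\rangle\big)
$$

for all $U'$, where $C^\rho\in\ker P$. By (5) and $\epsilon^{ab}\epsilon_{bc}=-\delta^a_c$, this is equivalent to

$$
b_a=\tfrac12\epsilon_{ab}C^b+\mathcal D_az,\qquad Pz-s=\tfrac12(C^\zeta-\mathcal D_aC^a),\qquad(1-\pi)z=\tfrac12C^\rho.\tag{22}
$$

Since $Pz$ and $s$ lie in complementary subspaces, there is exactly one solution:

$$
z=\tfrac12P^+(C^\zeta-\mathcal D_aC^a)+\tfrac12C^\rho,\qquad s=-\tfrac12(1-\pi)(C^\zeta-\mathcal D_aC^a).\tag{23}
$$

Thus $f^{(2)}$ is invertible. For a functional of $A_a$ we have $C^\zeta=C^\rho=0$, and hence

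$$
\{A_a,C\}_{FJ}=b_a=\tfrac12\big(\epsilon_{ab}-\mathcal D_aP^+\mathcal D_b\big)C^b.\tag{24}
$$

Pairing with $B^a$ and integrating by parts gives (15). *The FJ and Dirac brackets therefore agree for every theory (1), on every region of constant rank.*

## IV. Theories without dynamics

By (6), every solution satisfies

$$
J(e_0,e_1,e_2)=0.\tag{25}
$$

A theory is therefore without dynamics if $J$ is nonzero on every linearly independent triple in $W$. This condition says that $r=N-2$ wherever $q>0$.

### A. The quaternionic and octonionic models

For a list $T$ of antisymmetric matrices $T_m$, define

$$
J_T(v_1,v_2,v_3)=\sum_m\sum_{\rm cyc}(T_mv_1\cdot v_2)\,T_mv_3.
$$

If the $T_m$ form a basis of $\mathfrak h$ with $\kappa(T_m,T_l)=\delta_{ml}$, then (2) gives $J=\lambda J_T$.

Let $W$ be $\mathbb H$ or $\mathbb O$, and let $L_m$ be left multiplication by the imaginary units $o_m$. Since $(o_mv_1)\cdot v_2=o_m\cdot(v_2\bar v_1)$, we have $J_L=\sum_{\rm cyc}{\rm Im}(v_2\bar v_1)\,v_3$. For orthonormal imaginary $v$ and $w$, each of the three terms of $J_L(1,v,w)$ equals $vw$. Hence

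$$
J_L(1,v,w)=3\,vw.\tag{26}
$$

For $W=\mathbb H$, take $\mathfrak h=su(2)$ with orthonormal basis $L_m$. Then $J=\lambda J_L$.

For $W=\mathbb O$, take $\mathfrak h=spin(7)$ with orthonormal basis $L_mL_l$, $m<l$. These 21 matrices and the seven $L_m$ form a basis of $so(8)$ that is orthogonal, with equal norms, for the trace form. For any such basis, $\sum_m(T_mv_1\cdot v_2)T_mv_3$ is proportional to $(v_1\cdot v_3)v_2-(v_2\cdot v_3)v_1$, whose cyclic sum vanishes. Hence $J=-\lambda J_L$.

In both cases the gauge group is transitive on the unit sphere, so any orthonormal triple can be rotated to $(1,v,w)$. Since $|vw|=1$ and $J$ is alternating and equivariant, we obtain the algebraic identity

$$
|J(e_0,e_1,e_2)|^2=9\lambda^2\det g.\tag{27}
$$

By (25), *both theories are without dynamics.*

Equation (27) also gives $P^2=-9\lambda^2q\,\pi$. Thus $r=N-2$ wherever $q>0$, there is no Hamiltonian constraint, and (16) gives one and three local degrees of freedom respectively. The brackets become

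$$
\{A_a,C\}_D=\{A_a,C\}_{FJ}=\frac12\Big(\epsilon_{ab}+\mathcal D_a\,\frac{P}{9\lambda^2q}\,\mathcal D_b\Big)C^b.\tag{28}
$$

Local solutions with $q>0$ are plentiful. For any $A_1$, the constraint $F_{12}=0$ is a linear ordinary differential equation in $x^1$ for $A_2$, and each solution extends statically with $A_0=0$.

The part of the quaternionic model fixed by $v\mapsto ivi^{-1}$ is exactly Husain's model, whose spatial metric has constant curvature $\lambda$. The additional fields remove this restriction. For example, let $\phi(x^1,x^2)\ne0$ be an imaginary quaternion with $\partial_1^2\phi=-\lambda\phi$. Then

$$
e_1=1,\qquad e_2=\phi,\qquad\omega_1=0,\qquad\omega_2=\partial_1\phi,\qquad A_0=0
$$

solves (4). Its spatial metric $(dx^1)^2+|\phi|^2(dx^2)^2$ has Gaussian curvature $\lambda-|\phi\times\partial_1\phi|^2/|\phi|^4$. The quaternionic model is thus an extension of the kind asked for in [2].

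### B. The other values of $N$

For $N\ge3$, a four-form whose contraction with every independent triple is nonzero exists only if $N=4$ or $8$. This is a classical topological result [13]. It does not settle our question, because a triple satisfying (25) need not extend to a solution: preserving a drop in the rank of $P$ imposes further conditions. We therefore construct solutions directly, without using [13].

**Step 1. If the maximal rank of $P$ is less than $N-2$, there is an analytic solution with $\det g\neq0$.**

Choose independent $v_1,v_2\in W$ at which the rank is maximal. Near this pair $\ker P$ is an analytic vector bundle. It therefore has an analytic section $z(e_1,e_2)\in W$ that is linearly independent of $e_1$ and $e_2$. The initial data

$$
A_1=v_1,\qquad A_2=\exp\big(-x^1[v_1,\cdot\,]\big)v_2
$$

satisfy $F_{12}=0$. Set $A_0=z(e_1,e_2)$. The equations $\partial_0A_a=\mathcal D_aA_0$ form an analytic first order system in Cauchy-Kovalevskaya form, so they have a solution near the origin.

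This solution has $F_{0a}=0$ and $J(e_0,e_1,e_2)=0$. By (6), $\mathcal D_0F_{12}=0$, so $F_{12}$ stays zero. All field equations hold, and $e_0,e_1,e_2$ are independent.

Since the rank of $P$ is even, this applies to every odd $N\ge3$.

**Step 2. Truncations.**

Suppose that $V'=\mathfrak h'\oplus W'$, with $\mathfrak h'\subset\mathfrak h$ and $W'\subset W$, is closed under the bracket, and that $\kappa$ is nondegenerate on $\mathfrak h'$. Then $V'$ defines a theory of the form (1), and by (4) its solutions solve the original theory. Such a truncation of a theory without dynamics is again without dynamics. We use two kinds.

* Take $\mathfrak h'=\mathfrak h$ and any invariant subspace $W'$.
* Take the fixed subspace of a *symmetry*. By this we mean an isometric automorphism of $V$ that preserves $\mathfrak h$ and $W$ and is diagonalizable over $\mathbb C$. Diagonalizability ensures that $\kappa$ is nondegenerate on the fixed subalgebra.

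Constant gauge rotations, orthogonal maps of $W$ commuting with $\mathfrak h$, and their products are symmetries. In particular $e\mapsto-e$ is one.

Assume now that a theory without dynamics exists with $N\notin\{0,1,2,4,8\}$, and choose the smallest such $N$. By Step 1, $N$ is even, so $N\ge6$. By minimality,

$$
\text{every truncation with }W'\ne W\text{ has }\dim W'\in\{0,1,2,4,8\}.\tag{29}
$$

**Step 3. The smallest counterexample has $N=16$.**

Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak h$, and let $\theta$ be the Chevalley involution, which equals $-1$ on $\mathfrak t$. It preserves $\kappa$, because the centre and the simple ideals are mutually orthogonal and $\kappa$ is a multiple of the Killing form on each simple ideal.

We need an orthogonal involution $\Theta$ of $W$ with $\Theta u\Theta=\theta(u)$. Every irreducible unitary representation has an antiunitary involution $c$ with $cuc=\theta(u)$, because highest weight modules are defined over the split real form [14]. On an irreducible summand of $W$ of complex or quaternionic type, take $\Theta=c$.

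On a summand of real type, let $\sigma$ be the conjugation of its complexification. By Schur's lemma, $c\sigma c$ is a phase times $\sigma$. Replacing $c$ by $e^{i\varphi}c$ multiplies that phase by $e^{2i\varphi}$. We can therefore make $c$ commute with $\sigma$, and take $\Theta$ to be its restriction to the summand.

Thus $(\theta,\pm\Theta)$ are symmetries, and both eigenspaces $W_\pm$ of $\Theta$ give truncations.

Let $W_0$ be the subspace annihilated by $\mathfrak t$. Since $\mathfrak h=\mathfrak t+[\mathfrak t,\mathfrak h]$, we have $(uv)\cdot w=0$ for all $u\in\mathfrak h$ and $v,w\in W_0$. Hence $[W_0,W_0]=0$, and any constant $e_\alpha\in W_0$ with $\omega=0$ is a solution. It follows that $\dim W_0\le2$.

The map $\Theta$ exchanges opposite weight spaces, so only $W_0$ contributes to its trace. Therefore $|\dim W_+-\dim W_-|\le\dim W_0\le2$. By (29), the two dimensions are either $2$ and $4$, or $8$ and $8$.

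In the first case $N=6$, and some irreducible summand has a zero weight. The only such representations of dimension at most six are the trivial one, the spin 1 and spin 2 representations of $so(3)$, and the vector representation of $so(5)$ [15]. That summand or its complement then has dimension $3$ or $5$, contradicting (29). Hence $N=16$.

**Step 4. The case $N=16$ is impossible.**

Suppose first that every simple ideal acting nontrivially on $W$ is $su(2)$. Then the fixed algebra of $\theta$ acts on $W_+$ by commuting matrices, so $W_+$ splits into invariant lines and planes. Removing one of them leaves a truncation of dimension $6$ or $7$, contradicting (29).

Hence some simple ideal $\mathfrak k$ of rank at least two acts nontrivially. Let $E\subset W$ be a nontrivial real irreducible $\mathfrak k$-module, and let $W'$ be the sum of all its copies. This subspace is $\mathfrak h$-invariant, so by (29) $\dim E$ divides $16$. The Weyl dimension formula and the reality types [15] leave the following possibilities, where $sp(m)$ is the compact algebra acting on $\mathbb H^m$.

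| $\mathfrak k$ | $E$ | $\dim E$ | Transformation of $E$ | Dimension fixed in $E$ |
|---|---|---|---|---|
| $su(4)$ | $\mathbb C^4$ | 8 | ${\rm diag}(1,1,1,-1)$ | 6 |
| $so(8)$ | $\mathbb R^8$, up to triality | 8 | rotation of one plane | 6 |
| $su(8)$ | $\mathbb C^8$ | 16 | ${\rm diag}(1,\dots,1,-1)$ | 14 |
| $so(16)$ | $\mathbb R^{16}$ | 16 | rotation of one plane | 14 |
| $sp(4)$ | $\mathbb H^4$ | 16 | ${\rm diag}(1,1,1,-1)$ | 12 |
| $spin(9)$ | spinor | 16 | torus element $(t,t,t,t)$ | 6 |
| $su(3)$ | adjoint | 8 | ${\rm Ad\,diag}(-1,-1,1)$ | 4 |
| $spin(7)$ | spinor | 8 | torus element $(t,t,0)$ | 4 |
| $sp(2)$ | $\mathbb H^2$ | 8 | ${\rm diag}(1,-1)$ | 4 |

Here $t\ne0$ is small, and the spinor weights are $\frac12(\pm1,\dots,\pm1)$. Each transformation is a gauge rotation, except for $su(4)$ and $su(8)$, where it is a gauge rotation times an overall phase. That phase commutes with $\mathfrak h$ on $W'$, because it is central in the unitary commutant of $\mathfrak k$. So each transformation is a symmetry of the truncation $\mathfrak h\oplus W'$.

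In the first six rows, its fixed space in $W'$ has dimension $6$, $12$ or $14$, contradicting (29).

Each algebra in the last three rows occurs only once in the table, so $\mathfrak k$ acts trivially on the complement of $W'$. If $W'\ne W$, the listed gauge rotation fixes a subspace of $W$ of dimension $4+8=12$, again a contradiction. It remains to treat $W=E\oplus E$ for these three algebras.

*The cases $su(3)$ and $spin(7)$.* Here $E$ is of real type, so $W=E\otimes\mathbb C$ and the centralizer of $\mathfrak k$ in $so(W)$ consists of the phase rotations. These therefore commute with all of $\mathfrak h$.

For $su(3)$, the element ${\rm diag}(1,\nu,\nu^2)$ with $\nu=e^{2\pi i/3}$ has the eigenvalue $\nu$ on $E\otimes\mathbb C$ exactly three times. For $spin(7)$, the torus element $(t,t,t)$ has the eigenvalue $e^{it/2}$ exactly three times. Multiplying by the inverse phase gives a symmetry whose fixed space has real dimension $6$, contradicting (29).

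*The case $sp(2)$.* The centralizer of $\mathfrak k$ in $so(W)$ is a second $sp(2)$, and $W\otimes\mathbb C=\mathbb C^4\otimes\mathbb C^4$. The ideal complementary to $\mathfrak k$ acts through a subalgebra $\mathfrak l$ of the second $sp(2)$. Let $\mathfrak z$ be the centralizer of $\mathfrak l$ in that algebra. Exponentials of elements of $\mathfrak l+\mathfrak z$ are symmetries.

We claim that $\mathfrak l+\mathfrak z$ has an element with eigenvalues $\pm ib_1,\pm ib_2$ on $\mathbb C^4$, where $b_1>b_2\ge0$. This is clear if it contains a Cartan subalgebra, which happens when $\mathfrak l$ is abelian or has rank two. Otherwise $\mathfrak l=su(2)$, and $\mathfrak l$ itself contains such an element unless $\mathbb C^4$ consists of two doublets. In that last case $\mathfrak z=so(2)$, and $\mathfrak l+\mathfrak z$ again has rank two.

Exponentiate this element with parameter $\pi/b_1$ if $b_2>0$, and with parameter $\pi/(2b_1)$ if $b_2=0$. The result has eigenvalues $(\varepsilon,\varepsilon,e^{i\beta},e^{-i\beta})$, with $\varepsilon=\pm1$ and $0<\beta<\pi$. Multiply it by an element of the first $Sp(2)$ with the same eigenvalues. On $\mathbb C^4\otimes\mathbb C^4$ the product has the eigenvalue $1$ exactly $4+1+1=6$ times, contradicting (29).

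No counterexample exists. The only nondegenerate solutions used were those of Step 1 and constant ones, so the argument also holds if all solutions are required to be analytic. Together with Husain's model and Section IV A, this proves the main result.

**Theorem.** *Let $N\ge2$. A theory (1) without dynamics exists if and only if $N\in\{2,4,8\}$. For every other $N$, and for every choice of $\mathfrak h$, $\kappa$, $\lambda$ and the representation, the field equations have a local real analytic solution with a positive definite spacetime metric.*

For $N=4$ the individual theories are also classified. The four-form defined by $J$ is a multiple of the volume form. By (25) and Step 1, such a theory is without dynamics exactly when $J\ne0$.

## V. Summary and conclusions

The constraint analysis and the equality of Dirac and FJ brackets, obtained in [3] for an abelian connection and a zweibein, extend to every compact gauge algebra and every orthogonal representation. A single matrix $P$ determines the second class constraints, the brackets (15) and the number of degrees of freedom. The temporal gauge of the FJ method is imposed only along its kernel.

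The absence of dynamics is much more restrictive. It is possible only for frames with two, four or eight components, and it is realized on the complex numbers, the quaternions and the octonions, with zero, one and three local degrees of freedom. In the last two models the degeneracy of the metric follows from the field equations.

For $N=8$ we have given a sufficient criterion and an example, but not a list of all couplings without dynamics. Noncompact gauge algebras and indefinite internal metrics lie outside the theorem.
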